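# Valuation bases for arbitrary value groups, and a real closed field without a restricted exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-V. Kuhlmann, S. Kuhlmann and J. W. Lee constructed valuation bases for the additive group and the 1-units of certain subfields of $F((G))$, with $G$ countable and $F$ real closed or algebraically closed. They asked whether every ordered field that is henselian in its natural valuation has a restricted exponential. We extend their theorems to value groups of arbitrary cardinality. In particular, for any field $F$ of characteristic $0$ and any $G$, every henselian extension of $F(G)$ of countable transcendence degree has both valuation bases and a restricted exponential. We also answer their question in the negative, with a real closed field of real Puiseux series.

## 1. Introduction

A *valuation* on a vector space $V$ over $k$ is a map $v$ to a totally ordered set with top element $\infty$ such that $v(a)=\infty$ exactly when $a=0$, $v(ca)=v(a)$ for $c\in k^\times$, and $v(a-b)\ge\min(va,vb)$. A *valuation basis* is a basis $(b_i)$ with
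$$v\Big(\sum c_ib_i\Big)=\min\{vb_i:c_i\ne0\}.$$
It suffices to check this when the $b_i$ involved all have the same value. We call $V$ *free* if it has a valuation basis.

For a valued field $L$, let $I(L)$ be the valuation ideal and $U(L)=1+I(L)$. If the residue characteristic is $0$ and $U(L)$ is divisible, then $U(L)$ is a $\mathbb Q$-vector space, valued by $u\mapsto v(u-1)$.

A *restricted exponential* is a group isomorphism $e:I(L)\to U(L)$ with $v(e(a)-1)=va$. For an ordered field with its natural valuation, the term means an order-preserving isomorphism $I(L)\to U(L)$. The isomorphisms we construct satisfy
$$v(e(a)-1-a)>va\qquad(a\ne0),\tag{1}$$
so they qualify in both senses.

We write $E^a$ for an algebraic closure and $F((G))$ for the Hahn field of series $f=\sum f_gt^g$. Its subfield generated by $F$ and the $t^g$ is $F(G)$. "Countable" includes finite.

### Known results

Brown [B] proved that every valued vector space of countable dimension is free. S. Kuhlmann deduced that every countable ordered field that is henselian in its natural valuation has a restricted exponential (see [K]).

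To my knowledge, the best results on valuation bases of uncountable fields over countable subfields are those of Kuhlmann, Kuhlmann and Lee [KKL]. Let $F$ be algebraically closed, $K\subseteq F$ a countably infinite subfield, and $G$ **countable**. A field $F(G)\subseteq L\subseteq F((G))$ has their *transcendence degree reduction property* (TDRP) over $K$ if the following hold.

- $L\cap E((G))$ is countable for every countable field $K\subseteq E\subseteq F$.
- Let $K\subseteq E\subset E'\subseteq F$, with $E,E'$ algebraically closed and $\{\alpha\}$ a transcendence basis of $E'/E$. Given finitely many series in $L\cap E'((G))$, there is an $E$-rational place of $E'$ that sends $\alpha,\alpha^{-1}$ into $K$, is finite on the coefficients of these series, and maps the series into $L$.

For real closed $F$ the condition is imposed on $L(\sqrt{-1})$.

Theorems 2.1 and 2.2 of [KKL] say that such an $L$ is free over $K$, and that $U(L)$ is free if $K=\mathbb Q$ and $U(L)$ is divisible. Hence the real closure of $F(G)$ has a restricted exponential when $F$ is archimedean real closed and $G$ is countable and divisible. This partially answers the question that motivates [KKL]:

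> Does every ordered field that is henselian in its natural valuation admit a restricted exponential?

### New results

Call an ordered set *short* if it has no uncountable well-ordered subset. Countable groups and subgroups of lexicographic $\mathbb R^n$ are short.

Let $k$ be a trivially valued subfield of $L$. Say that $L$ has *countable transcendence defect* over $k$ if it has countable transcendence degree over a subfield $k(T_1\cup T_2)$, where the elements of $T_1$ have residues algebraically independent over $k$ and those of $T_2$ have rationally independent values. The sets $T_1,T_2$ may have any cardinality. For example, for any $F$ and $G$, every valued extension of $F(G)$ of countable transcendence degree has this property over every subfield of $F$.

**Theorem A.** *Let $L$ have countable transcendence defect over a countable trivially valued subfield $k$. Assume one of the following:*

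*(a) $L$ is algebraically closed;*

*(b) $L$ is henselian of characteristic $0$;*

*(c) the value group of $L$ is short.*

*Then $L$ is free over $k$. Suppose also that the characteristic is $0$ and, in case (c), that $U(L)$ is divisible. Then $U(L)$ is free over $\mathbb Q$, and $L$ has a restricted exponential satisfying (1).*

The field $F(G)$ itself is also free, for all $F$ and $G$ (Proposition 10).

Theorem A follows from a more general statement, which also contains the theorems of [KKL]. Let $F$ be algebraically closed. Call $S\subseteq F((G))$ *mobile* if there are a countable subfield $K\subseteq F$ and a countable subgroup $G_0\subseteq G$ with $S\subseteq F((G_0))$, such that the following hold for every countable algebraically closed field $K\subseteq E\subseteq F$.

- **(M1)** Only countably many members of $S$ have all their coefficients in $E$.
- **(M2)** Let $x,z\in F$ be algebraically independent over $E$, and let $s_1,\dots,s_p\in S$ have coefficients in $E(x)^a$. Then there is an $E$-isomorphism $\sigma:E(x)^a\to E(z)^a$ with $\sigma x\in K(z)^a$ and $\sigma s_1,\dots,\sigma s_p\in S$. Here $\sigma$ acts on coefficients.

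The empty set is mobile, and so is every field with the TDRP (Lemma 8).

**Theorem B.** *Let $F$ be algebraically closed, $G$ divisible, and $S\subseteq F((G))$ mobile. Let $\Omega$ be an algebraically closed immediate extension of $F(G)(S)$ of countable transcendence degree. Let $L$ be a subfield of $\Omega$ and $k$ a countable subfield of $F\cap L$. Assume one of the following:*

*(a) $L=\Omega$;*

*(b) $L$ is henselian of characteristic $0$ and $\Omega/L$ is algebraic;*

*(c) $G$ is short.*

*Then the conclusions of Theorem A hold for $L$.*

The two main theorems of [KKL] follow from case (c) with $G$ countable: take $S=L$ or $S=L(\sqrt{-1})$, and pass to the divisible hull of the value group.

The question of [KKL] has a negative answer. Put $\mathfrak c=2^{\aleph_0}$.

**Theorem C.** *Let $F$ be a field of characteristic $0$ with $|F|\le\mathfrak c$. The Puiseux field $\bigcup_nF((t^{1/n}))$ has a relatively algebraically closed subfield $L\supseteq F(t)$ with no continuous injective homomorphism $I(L)\to U(L)$. For $F=\mathbb R$, this $L$ is a real closed field without a restricted exponential.*

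All proofs are in ZFC. Section 8 gives an application to full exponentials and shows that the hypotheses of Theorem A are needed.

The indexing by finite sets of variables in Section 5, and its use of difference operators, follow [KKL]. The main new ingredient is Proposition 7, which treats independent *exponents*. These cannot in general be specialized while preserving the valuation. We therefore truncate first, which turns the approximation problem into an exact identity, and then specialize that identity.

## 2. Valued vector spaces

The first lemma is in the spirit of Kaplansky's theorem on direct summands and of Hill's work on subspaces of free spaces [H]. We include a proof.

**Lemma 1.** *Let $V$ be free over a countable field. A subspace $W$ is free in each of these cases:*

*(i) there is a linear projection $\pi:V\to W$ with $v(\pi a)\ge va$ for all $a$;*

*(ii) the value set of $V$ is short.*

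*Proof.* Fix a valuation basis $B$. For $A\subseteq B$, let $V_A$ be its span and $W_A=W\cap V_A$. Call $A$ *good* if for all $a\in V_A$ and $w\in W$ there is $w'\in W_A$ with $v(a-w')\ge v(a-w)$.

We first write $B$ as the union of a continuous well-ordered chain of good sets $A_\alpha$, with $A_0=\emptyset$ and each $A_{\alpha+1}\setminus A_\alpha$ countable.

In case (i), any $A$ with $\pi V_A\subseteq V_A$ is good, since $a-\pi a=(1-\pi)(a-w)$. Such sets are closed under unions, and every $b\in B$ lies in a countable one. This gives the chain.

In case (ii), unions of chains of good sets are good. So it suffices to enlarge a good set $A$ by countably many elements, including a given $b$, to a good set. Every subset of a short set has a countable cofinal subset. For each $c\in V$, choose countably many pairs $(w_m,a_m)\in W\times V_A$ such that the values $v(c-w_m-a_m)$ are cofinal in $v(c-W-V_A)$. Closing off, choose a countable $D\subseteq B$ containing $b$ such that, for each $c\in V_D$, all the corresponding $w_m$ lie in $V_D$.

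We check that $A\cup D$ is good. Let $a\in V_A$, $c\in V_D$, $w\in W$ and $\gamma=v(a+c-w)$. Choose $m$ with $v(c-w_m-a_m)\ge\gamma$. Then $v(a+a_m-(w-w_m))\ge\gamma$. Since $A$ is good, some $w'\in W_A$ has $v(a+a_m-w')\ge\gamma$. Hence $v(a+c-(w'+w_m))\ge\gamma$, as required.

Now put $W_\alpha=W_{A_\alpha}$. Every $w\in W$ has a best approximation in $W_\alpha$. Indeed, its component $a$ in $V_{A_\alpha}$ is a best approximation in $V_{A_\alpha}$, and goodness gives $w'\in W_\alpha$ with $v(w-w')\ge v(w-a)$.

Thus $W_{\alpha+1}/W_\alpha$ is valued by the maximal value in a coset. It has countable dimension, so by Brown's theorem it has a valuation basis. Lift this basis by representatives of maximal value. All these lifts together span $W$. A nontrivial combination of lifts of value $\gamma$ has value $\gamma$, as one sees in the quotient belonging to the largest $\alpha$ involved. ∎

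**Lemma 2.** *If $V$ is free and $a$ lies in a valued space containing $V$, then $v(a-V)$ has a countable cofinal subset.*

*Proof.* Suppose not, and fix a valuation basis. For $e\in V$, let $p(e)$ be the part of the expansion of $e$ that uses basis vectors of value less than $v(a-e)$. If $v(a-e)\le v(a-e')$, then $v(e-e')\ge v(a-e)$, so $p(e)$ is a subsum of $p(e')$.

Every countable subset of $v(a-V)$ is bounded in $v(a-V)$, so the number of terms of $p(e)$ is bounded. Hence $p(e)$ equals a fixed $p$ whenever $v(a-e)$ is large enough. For all such $e$ we have $v(a-p)\ge v(a-e)$. So $v(a-V)$ has a maximum, a contradiction. ∎

## 3. Truncation

In Sections 3 and 4, $C$ is an algebraically closed field and $\Gamma$ is a divisible ordered abelian group. We use these standard facts.

- $C((\Gamma))$ is algebraically closed, and every nest of balls in it has nonempty intersection.
- A valuation-preserving isomorphism of fields extends to one of their valued algebraic closures.
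- If $E$ is algebraically closed, the valuation on $E(a)$ is determined by its restriction to $E$ and the values $v(a-e)$, $e\in E$.
- In characteristic $0$, the logarithmic series is an isomorphism $U(C((\Gamma)))\to I(C((\Gamma)))$, and $v(\log u-(u-1))\ge2v(u-1)$.

The *truncations* of $f$ are $f$ itself and the series $f_{<\gamma}=\sum_{g<\gamma}f_gt^g$. We use two results of van den Dries [D, Theorems 1.1 and 1.2], valid in every characteristic.

- **(T1)** The field generated by a truncation closed subset of $C((\Gamma))$ is truncation closed.
- **(T2)** The henselization in $C((\Gamma))$ of a truncation closed subfield containing $C$ is truncation closed.

The next two lemmas belong to the theory developed by Mourgues and Ressayre [MR] and Fornasiero [F]. We prove them in the form we need.

**Lemma 3.** *If a field $C(\Gamma)\subseteq E\subseteq C((\Gamma))$ is truncation closed, then so is $E^a$.*

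*Proof.* By Zorn's lemma we may assume that $E$ has no proper truncation closed algebraic extension. We must show that $E=E^a$. By (T2), $E$ is henselian. Its residue field is algebraically closed and its value group is divisible. This settles characteristic $0$.

In characteristic $p$, the field $E^{1/p}$ is truncation closed, so $E$ is perfect. By Ostrowski's lemma, its finite extensions have $p$-power degree. It therefore suffices to show that $X^p-X-f$ has a root in $E$ for each $f\in E$. By Hensel's lemma we may replace $f$ by $f_{<0}$.

For $f$ with negative support, a root is
$$\theta(f)=\sum_{m\ge1}f^{1/p^m}.$$
This family is summable: any sequence of distinct pairs $(m,g)$ with $g\in\operatorname{supp}f$ has a subsequence that is nondecreasing in both coordinates, and along it $g/p^m$ strictly increases.

For $\gamma<0$ we have $\theta(f)_{<\gamma}=\sum_m(f_{<p^m\gamma})^{1/p^m}$. The truncations $f_{<p^m\gamma}$ shrink as $m$ grows, so they eventually equal a fixed $f'\in E$. Thus $\theta(f)_{<\gamma}\in\theta(f')+E$. It follows that the elements $\theta(f)+e$, with $e,f\in E$ and $f$ of negative support, form a truncation closed set. By (T1) and maximality they all lie in $E$. ∎

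**Lemma 4.** *Every algebraically closed field $C(\Gamma)\subseteq E\subseteq C((\Gamma))$ has a valuation-preserving embedding into $C((\Gamma))$ over $C(\Gamma)$ with truncation closed image.*

*Proof.* By (T1) and Zorn's lemma, there is a maximal such embedding $\iota$ of an intermediate field $E'$. By Lemma 3, $E'$ is algebraically closed.

Suppose $a\in E\setminus E'$. The extension is immediate, so $v(a-E')$ has no maximum. Choose $b$ in the intersection of the nest of balls $\{y:v(y-\iota e)\ge v(a-e)\}$, $e\in E'$. Comparing $e$ with a better approximation of $a$ gives $v(b-\iota e)=v(a-e)$ for all $e\in E'$. In particular $b\notin\iota E'$.

Let $b'$ be the shortest truncation of $b$ outside $\iota E'$. Fix $e\in E'$ and put $\gamma=v(b-\iota e)$. The terms of $b$ with exponent at most $\gamma$ sum to $(\iota e)_{<\gamma}+b_\gamma t^\gamma\in\iota E'$. So $b'$ includes all these terms, and $v(b'-\iota e)=\gamma$.

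Thus $a\mapsto b'$ extends $\iota$ to a valuation-preserving embedding of $E'(a)$. Its image is truncation closed by (T1). This contradicts maximality. ∎

## 4. Approximation by functions of fewer variables

**Lemma 5.** *Let $M_1,\dots,M_n\subseteq M$ be algebraically closed fields, and let $Y$ be algebraically independent over $M$. If $f\in M$ is a sum $\sum b_i$ with $b_i\in M_i(Y)^a$, then $f\in\sum M_i$. The same holds for products of nonzero elements.*

*Proof.* Only finitely many variables are involved, and we can remove them one at a time. So let $Y=\{y\}$. Choose $c$ algebraic over the prime field that is not a pole of any coefficient of the minimal polynomial of any $b_i$ over $M_i(y)$. For products, impose the same condition for the $b_i^{-1}$.

Extend the $M$-place $y\mapsto c$ to $M(y)^a$. This place fixes $f$. It is finite on $b_i$, and sends $b_i$ to a root of a monic polynomial over $M_i$, hence into $M_i$. Apply it to the given identity. ∎

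Now fix a decomposition of $\mathbb Q$-vector spaces
$$\Gamma=\Gamma_0\oplus\mathbb Qg_1\oplus\dots\oplus\mathbb Qg_n.$$
No compatibility with the order is assumed. For $1\le i\le n$, let $\Gamma_i$ be this sum with $\mathbb Qg_i$ omitted, and put $x_i=t^{g_i}$. For a subfield $E\subseteq C((\Gamma_0))$, put
$$M=E(x_1,\dots,x_n)^a\subseteq C((\Gamma)),\qquad M_i=E(x_l:l\ne i)^a\subseteq C((\Gamma_i)).$$

**Lemma 6.** *If $f\in M$ is a sum $\sum_{i=1}^na_i$ with $a_i\in C((\Gamma_i))$, then $f\in\sum M_i$. The same holds for products of nonzero elements.*

*Proof.* We use induction on $n$, for all choices of the data. The case $n=0$ is trivial.

Let $z$ be transcendental over $C$, and put $C'=C(z)^a$. Choose a homomorphism $q\mapsto z^q$ from $\mathbb Q$ to $C'^\times$ with $z^1=z$. Let $q(g)$ be the $g_n$-coordinate of $g\in\Gamma$. Define an automorphism of $C'((\Gamma))$ by
$$\tau\Big(\sum c_gt^g\Big)=\sum c_gz^{q(g)}t^g.$$
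It preserves supports, fixes $C'((\Gamma_n))$ pointwise, and sends $x_n$ to $y=zx_n$. Hence $\tau f\in M_n(y)^a$, and
$$f-\tau f=\sum_{i<n}(a_i-\tau a_i),\qquad a_i-\tau a_i\in C'((\Gamma_i)).$$

Apply the induction hypothesis to $f-\tau f$, with $C'$, $\Gamma_0\oplus\mathbb Qg_n$ and $E(z,x_n)$ in place of $C$, $\Gamma_0$ and $E$. It gives
$$f=\tau f+\sum_{i<n}b_i,\qquad b_i\in M_i(z)^a=M_i(y)^a.$$
The last equality holds because $x_n\in M_i$ for $i<n$. Since $y\notin M$, it is transcendental over $M$. Lemma 5 now gives $f\in\sum M_i$.

For products, use $f/\tau f$ in the same way. ∎

Call $\gamma\in\Gamma$ *mixed* if it lies in none of $\Gamma_1,\dots,\Gamma_n$. By splitting the support, a series has no mixed exponent if and only if it lies in $\sum_{i=1}^nC((\Gamma_i))$.

**Proposition 7.** *Suppose that $E$ is algebraically closed and contains $C(\Gamma_0)$.*

*(a) For every $f\in M$ there is $h\in\sum M_i$ such that $f=h$ or $v(f-h)$ is mixed.*

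*(b) In characteristic $0$, for every $u\in U(M)$ there is $h\in\prod U(M_i)$ such that $u=h$ or $v(u/h-1)$ is mixed.*

*Proof.* Embed $E$ in $C((\Gamma_0))$ as in Lemma 4. The $g_i$ are independent over $\Gamma_0$, so $x_i\mapsto x_i$ extends this to a valuation-preserving embedding of $E(x_1,\dots,x_n)$. Extend it further to $M$. Both assertions are invariant under this change, so we may assume that $E$ is truncation closed. By (T1) and Lemma 3, $M$ and all the $M_i$ are then truncation closed.

(a) Let $h$ be the truncation of $f$ before its first mixed exponent, or $h=f$ if there is none. Then $h\in M$, and Lemma 6 gives $h\in\sum M_i$.

(b) Put $P=\prod U(M_i)$. We first show that, for $w\in U(M)$,
$$w\in P\iff\log w\text{ has no mixed exponent}.\tag{2}$$
The forward implication is clear. Conversely, splitting the support of $\log w$ and exponentiating writes $w$ as a product of elements of the fields $C((\Gamma_i))$. By Lemma 6, $w=\prod b_i$ with $b_i\in M_i^\times$. The leading term of $b_i$ lies in $M_i$, and these leading terms have product $1$. Dividing by them proves (2).

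By (2), we may assume that $\log u$ has a least mixed exponent $\gamma>0$. This exponent does not change when $u$ is divided by an element of $P$. We make such divisions until $v(u-1)=\gamma$.

Consider the convex subgroup $\Delta=\{g:m|g|<\gamma\text{ for all }m\in\mathbb N\}$. On series with nonnegative support, let $\rho$ retain only the terms with exponent in $\Delta$. This is a ring homomorphism that respects infinite sums, so it commutes with $\log$. Now $\rho(u)$ is a truncation of $u$, and all exponents of $\log\rho(u)=\rho(\log u)$ are exponents of $\log u$ below $\gamma$. By (2), $\rho(u)\in P$.

Replace $u$ by $u/\rho(u)$. Then $\delta=v(u-1)$ lies outside $\Delta$, so
$$\delta\le\gamma\le m\delta\quad\text{for some }m\in\mathbb N.\tag{3}$$

Suppose $\delta<\gamma$. Put $\delta'=\min(2\delta,\gamma)$ and
$$\varepsilon=(u-1)_{<\delta'}=(\log u)_{<\delta'}.$$
This series lies in $M$ and has no mixed exponent. By Lemma 6, $\varepsilon=\sum\varepsilon_i$ with $\varepsilon_i\in M_i$. Since $\varepsilon_{<\delta}=0$, we may subtract $(\varepsilon_i)_{<\delta}$ from each $\varepsilon_i$ and assume $v\varepsilon_i\ge\delta$.

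Then $h=\prod(1+\varepsilon_i)\in P$ satisfies $v(h-1-\varepsilon)\ge2\delta$. Hence $v(u/h-1)\ge\delta'$. Replace $u$ by $u/h$ and repeat. By (3), we reach $\gamma$ in finitely many steps. ∎

## 5. Construction of the bases

In this section $F$ is algebraically closed.

**Lemma 8.**

*(i) Conditions (M1) and (M2) persist when $K$ and $G_0$ are replaced by larger countable ones. Adding countably many series of countable support to a mobile set gives a mobile set.*

*(ii) A field with the TDRP is mobile.*

*(iii) If $F$ is uncountable and $S$ is mobile with respect to $K$, then the coefficients of each $s\in S$ generate a field of finite transcendence degree over $K$.*

*Proof.* (i) The first statement is immediate. For the second, enlarge $K$ and $G_0$ to contain the new coefficients and exponents. Every $\sigma$ in (M2) then fixes the new series.

(ii) Condition (M1) is part of the TDRP. For (M2), apply the TDRP to $E(z)^a\subset E(x,z)^a$ with $\alpha=x-z$. The resulting place sends $x$ to $z+c$ with $c\in K$, which is transcendental over $E$. So the place is trivial on $E(x)$, and hence on $E(x)^a$. Its restriction to $E(x)^a$ is the required $\sigma$.

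(iii) Let $C$ be the algebraic closure of the field in question. It is countable. Suppose it has an infinite transcendence basis $x_0,x_1,\dots$ over $K$, and choose $z\in F\setminus C$. For each sequence $\eta$ of zeros and ones, put
$$E_\eta=K(x_n+\eta_nx_0:n\ge1)^a.$$
Then $C=E_\eta(x_0)^a$, and $x_0,z$ are algebraically independent over $E_\eta$. By (M2), $S$ contains a series $\sigma_\eta s$ whose coefficients generate over $K$ a field with algebraic closure $E_\eta(z)^a$.

These algebraic closures are pairwise distinct, since two equal ones would contain $x_0$. So uncountably many members of $S$ have coefficients in $C(z)^a$. This contradicts (M1). ∎

**Proposition 9.** *Let $G$ be divisible, $S\subseteq F((G))$ mobile, and $\Omega=F(G)(S)^a\subseteq F((G))$. Then $\Omega$ is free over every countable subfield $k\subseteq F$. In characteristic $0$, $U(\Omega)$ is free over $\mathbb Q$.*

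*Proof.* We may assume that $K$ is algebraically closed and contains $k$, and that $G_0$ is divisible. If $F$ is countable, take $K=F$.

Let $\Xi$ be a transcendence basis of $F/K$, and let $\Theta$ be a $\mathbb Q$-basis of a complement of $G_0$ in $G$. Put $T=\Xi\sqcup\Theta$. For $Y\subseteq T$ define
$$F_Y=K(Y\cap\Xi)^a,\qquad G_Y=G_0+\operatorname{span}_{\mathbb Q}(Y\cap\Theta),$$
$$H_Y=F_Y((G_Y)),\qquad \Omega_Y=F_Y(G_Y)(S\cap H_Y)^a\subseteq H_Y.$$
By (M1), $\Omega_Y$ is countable when $Y$ is. By Lemma 8(iii), or trivially if $K=F$, $\Omega_Y$ is the union of the $\Omega_Z$ with $Z\subseteq Y$ finite.

We prove both assertions together. In the additive case put $V_Y=\Omega_Y$. In the multiplicative case put $V_Y=\log U(\Omega_Y)$ and $k=\mathbb Q$. In both cases $V_Y\subseteq H_Y$, and we must show that $V_T$ is free.

If $F$ is uncountable, fix a countably infinite set $R\subseteq\Xi$ of spare variables. Otherwise put $R=\emptyset$. For finite $X\subseteq T\setminus R$, put
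$$W_X=\sum_{i\in X}V_{(R\cup X)\setminus\{i\}},\qquad N_X=\sum_{i\in X}H_{T\setminus\{i\}}.$$
These are $k$-spaces, and $W_X\subseteq N_X$. Each term of a series in $N_X$ also lies in $N_X$.

**Claim.** *For every $f\in V_{R\cup X}\setminus W_X$, some element of $f+W_X$ has its leading term outside $N_X$.*

*Step 1: coefficient variables.* Write $J=X\cap\Xi=\{\xi_1,\dots,\xi_m\}$, and put
$$D_r=\sum_{l\le r}F_{T\setminus\{\xi_l\}},\qquad D_0=0.$$
Let $A$ be the set of exponents $g$ with $f_g\in D_m$. Starting from $f^{(m)}=f$, we construct elements $f^{(r)}\in V_{R\cup X}$, for $r=m,\dots,0$, whose coefficients at exponents in $A$ lie in $D_r$.

Suppose $f^{(r)}$ is given and $r\ge1$. Choose a finite $Y$ with $X\subseteq Y\subseteq R\cup X$ and $f^{(r)}\in V_Y$. Choose $s_1,\dots,s_p\in S\cap H_Y$ such that $f^{(r)}$, or $\exp f^{(r)}$ in the multiplicative case, is algebraic over $F_Y(G_Y)(s_1,\dots,s_p)$.

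Pick $z\in R\setminus Y$, and apply (M2) with $E=F_{Y\setminus\{\xi_r\}}$ and $x=\xi_r$. The resulting $\sigma$ induces a field embedding of $H_Y$ that commutes with $\log$. Hence
$$\sigma f^{(r)}\in V_{(Y\setminus\{\xi_r\})\cup\{z\}}\subseteq V_{(R\cup X)\setminus\{\xi_r\}}.$$
Put $f^{(r-1)}=f^{(r)}-\sigma f^{(r)}$.

Let $c$ be the coefficient of $f^{(r)}$ at an exponent in $A$. Then $c\in F_Y\cap D_r$. By Lemma 5, applied to the independent set $\Xi\setminus Y$, we can write $c=\sum_{l\le r}c_l$ with $c_l\in F_{Y\setminus\{\xi_l\}}$. We have $\sigma c_r=c_r$. For $l<r$ we have $\sigma c_l\in F_{T\setminus\{\xi_l\}}$, because $\sigma\xi_r\in K(z)^a$. Thus $c-\sigma c\in D_{r-1}$, as required.

Put $f'=f^{(0)}\in f+W_X$. Its coefficients vanish on $A$, and all its coefficients agree with those of $f$ modulo $D_m$. So no nonzero coefficient of $f'$ lies in $D_m$.

*Step 2: exponent variables.* Apply Proposition 7 with
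$$C=F_{R\cup X},\qquad\Gamma_0=G_0,\qquad\{g_1,\dots,g_n\}=X\cap\Theta,\qquad E=\Omega_{R\cup J}.$$
Since $S\cap H_Y$ depends only on $Y\cap\Xi$, we have $M=\Omega_{R\cup X}$ and $M_i=\Omega_{(R\cup X)\setminus\{g_i\}}$. Taking logarithms in the multiplicative case, we obtain $h\in W_X$ with no mixed exponent such that $\gamma=v(f'-h)$ is mixed. The alternative $f'=h$ is excluded because $f\notin W_X$.

The leading term of $f'-h$ is therefore $f'_\gamma t^\gamma$. Its exponent lies in no $G_{T\setminus\{g_i\}}$, and its coefficient is not in $D_m$. So this term is not in $N_X$. The claim is proved.

*Step 3: the basis.* For $f\in V_{R\cup X}$, let $v_X(f)$ be the least $g$ with $f_gt^g\notin N_X$, or $\infty$ if there is none. This function is constant on cosets of $W_X$. By the claim it is a valuation on $V_{R\cup X}/W_X$.

By Brown's theorem this quotient has a valuation basis. By the claim we can lift that basis to a set $B_X\subseteq V_{R\cup X}$ with $vb=v_X(b)$ for all $b\in B_X$. For each $\gamma$, the leading terms of the elements of $B_X$ of value $\gamma$ are then linearly independent modulo $N_X$.

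By induction on $|X|$, the sets $B_Z$ with $Z\subseteq X$ span $V_{R\cup X}$. So the family $\bigsqcup_XB_X$ spans $V_T$.

Suppose there is a nontrivial linear relation among the leading terms of members of this family of the same value. Choose $X$ maximal under inclusion among the indices that occur. Every other index $Z$ that occurs omits some $i\in X$, so
$$H_{R\cup Z}\subseteq H_{T\setminus\{i\}}\subseteq N_X.$$
Reducing the relation modulo $N_X$ contradicts the choice of $B_X$. Hence the family is a valuation basis. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* We first show that $\Omega$ has the form treated in Proposition 9. Write it as a union of fields $\Omega_n$, $n\in\mathbb N$, with $\Omega_0=F(G)(S)^a$ and $\Omega_{n+1}=\Omega_n(a_n)^a$. We construct compatible valuation-preserving identifications of $\Omega_n$ with $F(G)(S_n)^a\subseteq F((G))$, where $S_n$ is $S$ together with finitely many series of countable support. Start with $S_0=S$.

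Suppose $\Omega_n$ has been so identified and $a=a_n\notin\Omega_n$. By Lemma 8(i) and Proposition 9, $\Omega_n$ is free. Each of its elements lies in $F((G'))$ for some countable divisible subgroup $G'$, and so has countable support.

The set $v(a-\Omega_n)$ has no maximum, since the extension is immediate. By Lemma 2, there are $e_m\in\Omega_n$ such that the values $\gamma_m=v(a-e_m)$ are strictly increasing and cofinal in this set. The series $(e_m)_{<\gamma_m}$ extend one another. Their union is a series $b$ of countable support with $v(b-e_m)\ge\gamma_m$ for all $m$.

For $e\in\Omega_n$, choosing $m$ with $\gamma_m>v(a-e)$ gives $v(b-e)=v(e_m-e)=v(a-e)$. So $a\mapsto b$ extends the identification to $\Omega_n(a)$, and then to $\Omega_{n+1}$, with $S_{n+1}=S_n\cup\{b\}$.

The set $\bigcup S_n$ is mobile. So Proposition 9 shows that $\Omega$ is free over $k$, and that $U(\Omega)$ is free in characteristic $0$. This gives the bases in case (a). Case (c) follows from Lemma 1(ii).

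In case (b), $U(L)$ is uniquely divisible by Hensel's lemma. Consider the maps
$$a\mapsto\frac{\operatorname{Tr}_{L'/L}(a)}{[L':L]},\qquad u\mapsto N_{L'/L}(u)^{1/[L':L]},$$
where $L'/L$ is any finite extension containing the argument. They do not depend on $L'$, and they are linear projections $\Omega\to L$ and $U(\Omega)\to U(L)$. They do not lower values, because conjugation over a henselian field preserves values. So Lemma 1(i) applies.

It remains to construct the restricted exponential. For a valued space $V$, put $\operatorname{gr}V=\bigoplus_\gamma V_{\ge\gamma}/V_{>\gamma}$. Sending each member of a valuation basis to its class gives an isomorphism $V\to\operatorname{gr}V$. For every $a\neq 0$, the lowest component of the image of $a$ is the class of $a$.

The members of positive value in a $\mathbb Q$-valuation basis of $L$ form one of $I(L)$. Also, $a\mapsto1+a$ induces an isomorphism $\operatorname{gr}I(L)\to\operatorname{gr}U(L)$. The composite
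$$I(L)\cong\operatorname{gr}I(L)\cong\operatorname{gr}U(L)\cong U(L)$$
satisfies (1). ∎

*Proof of Theorem A.* Extend the valuation to $\Omega=L^a$, with value group $G$. Enlarge $T_1$ and $T_2$ to maximal subsets of $\Omega$ with their respective independence properties.

Then $F=k(T_1)^a$ is trivially valued and maps isomorphically onto the residue field of $\Omega$. The values of $T_2$ form a $\mathbb Q$-basis of $G$. Choosing compatible roots of the elements of $T_2$ gives a homomorphism $g\mapsto t^g$ from $G$ to $\Omega^\times$ with $v(t^g)=g$.

Thus $\Omega$ is an immediate extension of $F(G)$ of countable transcendence degree. If $vL$ is short, so is $G=\bigcup_n\frac1n\,vL$. Apply Theorem B with $S=\emptyset$. ∎

**Proposition 10.** *For every field $F$ and every ordered abelian group $G$, the field $F(G)$ is free over every countable subfield of $F$.*

*Proof.* For infinite $E$, the additive part of Lemma 6 remains true if $M$ and $M_i$ are replaced by the fields generated over $E$ by all rational powers of the relevant $x_l$. Use the same induction, adjoining to $E$ all rational powers of $z$ and $x_n$. Then $\tau f$ and the $b_i$ are rational functions of one root $y^{1/N}$, over $M_n$ and $M_i$ respectively. In place of Lemma 5, substitute for $y^{1/N}$ an element of $E$ that is not a pole.

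For $E=C(\Gamma_0)$ these fields are $C(\Gamma)$ and $C(\Gamma_i)$. They are truncation closed by (T1), so Proposition 7(a) holds for them. If $F$ is algebraically closed and $G$ is divisible, the proof of Proposition 9 now applies with $S=\emptyset$ and $V_Y=F_Y(G_Y)$.

In general, let $G'$ be the divisible hull of $G$, and fix an $F$-linear projection $\lambda:F^a\to F$. The map
$$\sum_{g\in G'}c_gt^g\longmapsto\sum_{g\in G}\lambda(c_g)t^g$$
is $F((G))$-linear and does not lower values. The field $F^a(G')$ is algebraic over $F(G)$, so it is spanned over $F(G)$ by the terms $ct^g$. The map therefore projects $F^a(G')$ onto $F(G)$. Apply Lemma 1(i). ∎

## 7. A field without a restricted exponential

The proof of Theorem C is a transfinite diagonalization. It rests on the following elementary fact.

**Lemma 11.** *Let $C$ be algebraically closed of characteristic $0$, and let $x,y$ be algebraically independent over $C$. If $a\in C(x)^a$ and $b\in C(y)^a$ are nonzero and $ab\in C(x+y)^a$, then $a\in C$.*

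*Proof.* Extend $\partial_x$ and $\partial_y$ to $C(x,y)^a$. The derivation $\partial_x-\partial_y$ kills $ab$. Hence
$$c:=\partial_xa/a=\partial_yb/b\in C(x)^a\cap C(y)^a=C.$$
Each of the $n$ conjugates of $a$ over $C(x)$ has the same logarithmic derivative $c$. So their product $r\in C(x)^\times$ satisfies $r'/r=nc$. As $r'/r$ vanishes at infinity, $c=0$. Thus $\partial_xa=0$, and $a\in C$. ∎

*Proof of Theorem C.* Work in the complete valued field $H=F((\mathbb Q))$, which has cardinality $\mathfrak c$.

For a countable subfield $F_0\subseteq F$, the fields $F_0((\mathbb Q))$ and $F$ are linearly disjoint over $F_0$, as one sees by comparing coefficients. So elements of $F_0((\mathbb Q))$ that are algebraically independent over $F_0$ remain so over $F$. Consequently, for any field $F\subseteq M\subseteq H$,
$$\operatorname{trdeg}(M/F)<\mathfrak c\ \Longrightarrow\ |M\cap F_0((\mathbb Q))|<\mathfrak c.\tag{4}$$

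Put $A_0=t\mathbb Q[t]$ and $A=t\mathbb Q[[t]]$. Since $A_0$ is countable, we can list all continuous injective homomorphisms $A_0\to U(H)$ as $\psi_\alpha$, $\alpha<\mathfrak c$. By completeness, each extends uniquely to a continuous homomorphism $A\to U(H)$, also written $\psi_\alpha$.

We recursively choose $x_\alpha\in A$ such that the whole family
$$\big(x_\alpha,\ \psi_\alpha(x_\alpha)\big)_{\alpha<\mathfrak c}\tag{5}$$
is algebraically independent over $F(t)$.

At stage $\alpha$, put $\psi=\psi_\alpha$. Let $M$ be the relative algebraic closure in $H$ of the field generated over $F(t)$ by the earlier members of (5). Then $\operatorname{trdeg}(M/F)<\mathfrak c$. The coefficients of the elements of $\psi(A_0)$ generate a countable field $F_0$. By continuity, $\psi(A)\subseteq F_0((\mathbb Q))$.

We have $\psi(t^n)\ne1$ and $\psi(t^n)\to1$. Choose $n_1<n_2<\cdots$ such that $v(\psi(t^{n_j})-1)$ strictly increases. Then $\psi$ is injective on the $\mathfrak c$ subsums of $\sum_jt^{n_j}$: if two subsums first differ at $j$, the difference of their images has value $v(\psi(t^{n_j})-1)$. By (4), one of these subsums $x$ satisfies $x\notin M$ and $\psi(x)\notin M$.

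By (4), applied to the relative algebraic closure of $M(x)$, there is $y\in A$ transcendental over $M(x)$. We have $\psi(x)\psi(y)=\psi(x+y)$ and $\psi(x)\notin M^a$. By Lemma 11 with $C=M^a$, there is $w\in\{x,y,x+y\}$ such that $\psi(w)$ is transcendental over $M(w)$. Since $w$ is transcendental over $M$, we can take $x_\alpha=w$. This completes the recursion.

Let $L$ be the relative algebraic closure of $F(t)(x_\alpha:\alpha<\mathfrak c)$ in the Puiseux field. Suppose $\varphi:I(L)\to U(L)$ is a continuous injective homomorphism. Its restriction to $A_0$ is some $\psi_\alpha$. By continuity, $\psi_\alpha(x_\alpha)=\varphi(x_\alpha)\in L$. This contradicts the algebraic independence of (5).

If $F=\mathbb R$, the Puiseux field is real closed, and so is $L$. The natural valuation of $L$ is the $t$-adic one. It is henselian and induces the order topology. An order-preserving or valuation-preserving isomorphism $I(L)\to U(L)$ would be continuous, so none exists. ∎

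## 8. Full exponentials and sharpness

An *exponential* on an ordered field $L$ is an isomorphism of ordered groups $(L,+)\to(L^{>0},\cdot)$. Write $F[G^{<0}]$ for the ordered additive group of finite series with negative exponents. The next result extends S. Kuhlmann's criterion for countable fields and uses the same lexicographic decompositions [K, Chapter 1].

**Corollary 12.** *Let $L$ be a real closed field with countable transcendence defect over $\mathbb Q$ for its natural valuation. Let $F$ be its residue field and $G$ its value group. Then $L$ has an exponential if and only if $F$ has one and $G\cong F[G^{<0}]$ as ordered groups.*

*Proof.* Let $O$ be the valuation ring and $O_+^\times$ its group of positive units. The divisible ordered groups $L$ and $L^{>0}$ split lexicographically along the chains of convex subgroups
$$I(L)\subseteq O\subseteq L,\qquad U(L)\subseteq O_+^\times\subseteq L^{>0}.$$
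The successive factors of the first chain are $I(L)$, $F$ and $L/O$. Those of the second are $U(L)$, $F^{>0}$ and $G$.

By Theorem A, $I(L)\cong U(L)$ as ordered groups. The isomorphism $L\cong\operatorname{gr}L$ gives $L/O\cong F[G^{<0}]$ as ordered groups. This proves sufficiency.

Conversely, rescale the argument of an exponential so that it sends $1$ to $2$. It then maps the first chain onto the second, so corresponding factors are isomorphic. ∎

**Example.** For an ordered set $\Lambda$, let $\mathbb R[\Lambda]$ be the group of finitely supported real functions on $\Lambda$, ordered by the sign at the least point of the support. The functor $\Phi(\Lambda)=\mathbb R[\Lambda]^{<0}$ preserves embeddings and unions of chains. Iterating it from an embedding of a one-point set $\Lambda_0$ into $\Phi(\Lambda_0)$ gives, in the limit, a nonempty $\Lambda\cong\Phi(\Lambda)$.

Then $G=\mathbb R[\Lambda]$ satisfies $G\cong\mathbb R[G^{<0}]$. So the real closure of $\mathbb R(G)$ has an exponential. By contrast, $\mathbb R((G))$ has none for any $G\ne0$ [KKS]. Any nonzero $G\cong\mathbb R[G^{<0}]$ is uncountable, so such examples lie outside the scope of [KKL].

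Finally, the hypotheses of Theorem A cannot simply be dropped.

1. *The defect must be countable.* Take a real closed field of cardinality $\aleph_1$ consisting of Puiseux series over the real algebraic numbers. Its associated graded space is countable, so it is not free over $\mathbb Q$.

2. *The field $k$ must be countable.* As observed in [KKL], $\mathbb R(t)$ is not free over $\mathbb R$.

3. *Some hypothesis such as (a), (b) or (c) is needed, even for algebraic extensions of $\mathbb Q(G)$.* Let $G=\bigoplus_{\alpha<\omega_1}\mathbb Zg_\alpha$, with $0<ng_\alpha<g_\beta$ for all $n\ge1$ and $\alpha<\beta$. Put $x_\alpha=t^{g_\alpha}$. In $\mathbb Q((G))$ consider the 1-units
$$a=\sqrt{1+x_0},\qquad w_\alpha=\sqrt{1+x_0+x_\alpha}\quad(0<\alpha<\omega_1),$$
and let $L=\mathbb Q(G)(w_\alpha:0<\alpha<\omega_1)$. The radicands are pairwise nonassociate primes of $\mathbb Q[x_\alpha:\alpha<\omega_1]$, so $a\notin L$ by Kummer theory. But $v(a-w_\alpha)=g_\alpha$. Hence $v(a-L)$ is a cofinal subset of $G$ and has no countable cofinal subset. By Lemma 2, $L$ is not free.
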